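\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Cay}{Cay}

\title[Non-measure equivalent groups by counting graphs]{A continuum of non-measure equivalent groups by counting graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ioana and Tucker-Drob that torsion-free ICC property (T) groups with vanishing $\ell^2$-Betti numbers fall into continuum many measure equivalence classes. The groups are distinguished by counting finite subgraphs of their Cayley graphs. No result about measure equivalence is used beyond its definition.

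The same method recovers their theorem that every countable Borel equivalence relation is Borel reducible to measure equivalence, and to isomorphism, of such groups.
\end{abstract}

\maketitle

\section{Introduction}

Measure equivalence, due to Gromov \cite{Gr93}, abstracts the relationship between two lattices in one locally compact group (see \cite{Fu} for a survey). It is a coarse relation: for instance, it does not distinguish between infinite amenable groups. Groups are usually shown not to be measure equivalent by means of an invariant, such as the ratios of $\ell^2$-Betti numbers \cite{Ga02}, or of a rigidity theorem, such as that of Monod and Shalom for products \cite{MS06}. In this note we use a counting argument instead, and obtain a short proof of the main result of Ioana and Tucker-Drob \cite[Theorem 1.1]{ITD}:

\begin{theorem}\label{A}
There are countable groups $G_x$, $x\in\{0,1\}^{\N}$, no two of which are measure equivalent, such that every $G_x$ is torsion-free and ICC, has property (T), and satisfies $\beta_k^{(2)}(G_x)=0$ for all $k\geq 0$.
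\end{theorem}

An equivariant form of the construction gives the strengthening \cite[Theorem 1.2]{ITD} as well. The terminology is recalled in \S\ref{sec:Borel}.

\begin{theorem}\label{B}
There are a property (T) group $V$ and a compact set $Z$ of marked quotients of $V$, all torsion-free and ICC with vanishing $\ell^2$-Betti numbers, such that:
\begin{enumerate}
\item every countable Borel equivalence relation is Borel reducible to measure equivalence on $Z$;
\item isomorphism on $Z$ is a universal countable Borel equivalence relation.
\end{enumerate}
\end{theorem}

The groups of \cite{ITD} are wreath-like products \cite{CIOS}, obtained by group theoretic Dehn filling. They are distinguished by a rigidity theorem for cocycles into hyperbolic groups, an extension of \cite{MS06} to infinite direct sums, and Gaboriau's invariants. Fournier-Facio and Sun \cite{FSu} and Fournier-Facio and Sauer \cite{FSa} found other continua of pairwise non-measure equivalent property (T) groups. They compute $\ell^2$-Betti numbers and apply \cite{Ga02}, which requires some of these numbers to be nonzero.

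We use none of these tools. Besides classical facts, we quote only the basic properties of graphical small cancellation groups and the existence of one such group with property (T), with room for further relators (Theorems \ref{SC} and \ref{OW}).

Let us outline the proof of Theorem \ref{A}. Call a class of finite graphs \emph{small} if it has at most exponentially many members with $k$ vertices. There are three ingredients.

\begin{enumerate}
\item (Proposition \ref{transfer}) If $G$ and $H$ are measure equivalent, then every finite subgraph of a given Cayley graph of $G$ embeds, after losing at most half of its edges, into one fixed Cayley graph of $H\times\Z$.
\vskip 0.05in
\item (Lemma \ref{classes}) The finite connected subgraphs of a Cayley graph form a small class.
\vskip 0.05in
\item (Theorem \ref{random}) After a few edges are deleted, a sparse random labelled graph satisfies a small cancellation condition, and none of its subgraphs with at least twice as many edges as vertices lies in a prescribed small class.
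\end{enumerate}

Using (2) and (3), we choose graphs $\Theta_1,\Theta_2,\dots$ of rapidly growing girth, so that each $\Theta_m$ avoids the subgraphs of the finitely many groups presented by its predecessors. For $I\subset\N$, let $\Gamma_I$ be presented by the graphs $\Theta_m$, $m\in I$, together with a fixed graph which forces property (T). Then (1) shows that the measure equivalence class of $\Gamma_I$ determines $I$ up to a finite set. This argument is unaffected if all the groups are multiplied by a fixed group $\Lambda$, and a suitable $\Lambda$ kills all $\ell^2$-Betti numbers.

\subsection*{Attribution and AI tool disclosure}
The closest precedents for the method are in coarse geometry. Ingredient (2) appears in \cite[\S 8]{BGKTW}. Bonnet, Geniet, Tessera and Thomass\'e \cite{BGTT} construct a group of infinite twin-width by choosing random graphs outside small classes and embedding them with Osajda's labelling theorem \cite{Os}. Tucker-Drob \cite{TD} uses such labellings to obstruct coarse universality. What we add is that the counting obstruction survives the loss of half of the edges, and hence obstructs measure equivalence. Since we choose the graphs and their labels together, Erd\H{o}s's deletion method \cite{Er} can replace \cite{Os}.

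Random labellings go back to Gromov \cite{Gr03}. Varying a subset of a sparse sequence of relators is an idea of Bowditch \cite{Bo}, used for graphs by Hume \cite{Hu}. The random injection behind (1) is a randembedding in the sense of Monod \cite{Mo}. In \S\ref{sec:Borel} we adapt the Rips construction of \cite{Ri,OW}, and we follow \cite{ITD} in letting $\mathbb F_2$ shift the defining data.

This note was written by an AI model.

\section{Preliminaries}

\subsection{Terminology}
We write $\N=\{1,2,\dots\}$. Graphs are nonempty, and subgraphs need not be induced. Paths do not backtrack, a \emph{cycle} is a simple closed path, and the \emph{girth} is the least length of a cycle. A graph has \emph{radius at most $\rho$} if some vertex is within distance $\rho$ of all the others. The \emph{density} of a finite graph is its number of edges divided by its number of vertices. A graph of density at least $d$ has a connected component of density at least $d$.

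A class $\cC$ of finite connected simple graphs is \emph{small} if there is $c$ such that, for every $k$, it has at most $c^k$ members with $k$ vertices, up to isomorphism. A finite union of small classes is small.

For a finite subset $S$ of a group $G$, not necessarily generating, $\Cay(G,S)$ is the simple graph on $G$ with edges $\{g,gs\}$, for $g\in G$ and $s\in S\setminus\{e\}$. An infinite group is \emph{ICC} if each of its nontrivial elements has infinitely many conjugates.

\subsection{Measure equivalence}
Countable groups $G$ and $H$ are \emph{measure equivalent} if $G\times H$ has a measure preserving action on a standard measure space $(\Omega,\mu)$ such that
\[
\Omega=\bigsqcup_{h\in H}hX=\bigsqcup_{g\in G}gY
\]
for some sets $X,Y$ of finite positive measure. After discarding an invariant null set, we may take these equalities to hold everywhere. The following is all that we need to know about this notion.

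\begin{proposition}\label{transfer}
Let $G$ and $H$ be measure equivalent and let $S\subset G$ be finite. Then there is a finite set $F\subset H\times\Z$ such that every finite subgraph of $\Cay(G,S)$ becomes isomorphic to a subgraph of $\Cay(H\times\Z,F)$ after at most half of its edges are deleted.
\end{proposition}

\begin{proof}
Rescale so that $\mu(X)=1$. Define $\pi:\Omega\to H$ by $\omega\in\pi(\omega)X$, so that $\pi(h\omega)=h\pi(\omega)$. The formula $g\cdot\omega=\pi(g\omega)^{-1}g\omega$ defines an action of $G$ on $X$. It preserves $\mu$, being given piecewise by elements of $G\times H$. Let $\kappa:\Omega\to\Z$ take distinct constant values on the sets $gY$, $g\in G$. For $\omega\in X$ define
\[
f_\omega:G\to H\times\Z,\qquad f_\omega(g)=\big(\pi(g^{-1}\omega),\,\kappa(g^{-1}\cdot\omega)\big).
\]
This map is injective. Indeed, if $f_\omega(g)=(h,i)$, then $\kappa(g^{-1}h^{-1}\omega)=i$, which determines $g$.

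For $g\in G$ and $s\in S$, put $\omega'=g^{-1}\cdot\omega$. Then $g^{-1}\omega=\pi(g^{-1}\omega)\omega'$, and therefore
\[
f_\omega(g)^{-1}f_\omega(gs)=\big(\pi(s^{-1}\omega'),\,\kappa(s^{-1}\cdot\omega')-\kappa(\omega')\big).
\]
Since $\omega'$ has the same distribution as $\omega$, the distribution of this element does not depend on $g$. Hence there is a finite $F\subset H\times\Z$ such that, for all $g\in G$ and $s\in S$, we have $f_\omega(g)^{-1}f_\omega(gs)\in F$ with probability at least $1/2$. Given a finite subgraph of $\Cay(G,S)$, linearity of expectation provides $\omega$ such that $f_\omega$ sends at least half of its edges to edges of $\Cay(H\times\Z,F)$.
\end{proof}

\subsection{Graphical small cancellation groups}
Let $T$ be a countable alphabet. A \emph{$T$-labelled graph} $\Theta$ is a countable graph, possibly with loops and multiple edges, in which every edge carries an orientation and a letter of $T$. The label of a path is the word read along it, where an edge with letter $s$ contributes $s^{-1}$ when crossed backwards. We call $\Theta$ \emph{reduced} if no two edges with the same letter have the same origin or the same terminus. In that case, two paths with the same label coincide as soon as they have the same $i$-th vertex for some $i$.

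A \emph{piece} is a word which labels two distinct paths. The graph $\Theta$ satisfies $C'(1/8)$ if it is reduced and $|u|<|\gamma|/8$ whenever a piece $u$ labels a subpath of a cycle $\gamma$. This condition passes to subgraphs. The labels of the cycles are called \emph{relators}, and $G(\Theta)$ is the group with generating set $T$ and these relators.

\begin{theorem}[Gromov, Ollivier, Gruber \cite{Gr03,Ol,Gru}]\label{SC}
Let $\Theta$ be a $T$-labelled graph satisfying $C'(1/8)$.
\begin{enumerate}
\item $G(\Theta)$ is torsion-free. It is hyperbolic if $T$ and $\Theta$ are finite.
\item The label of a path with distinct endpoints is nontrivial in $G(\Theta)$. Thus each component of $\Theta$ embeds in the Cayley graph of $G(\Theta)$, preserving labels.
\item If a nonempty cyclically reduced word is trivial in $G(\Theta)$, then one of its cyclic permutations has a subword $u$ such that $uv$ is a relator for some word $v$ with $|v|<\frac38|uv|$.
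\end{enumerate}
\end{theorem}

For (1) and (2), see \cite[\S 1.2]{Gru}. Part (3) is Greendlinger's lemma \cite[\S V.4]{LS}, applied to the van Kampen diagrams of \cite{Ol} and \cite[\S 2]{Gru}, whose interior arcs are pieces. These references use finite alphabets. The general case follows, since any relation in $G(\Theta)$ is derived using finitely many letters and relators.

In (3), replacing $u$ by $v^{-1}$ shortens the word and uses a relator of length less than $2|u|$. By induction we obtain the usual consequence:
\begin{equation}\label{Dehn}
\text{a trivial word of length $\leq R$ follows from the relators of length $\leq 2R$.}
\end{equation}

\begin{theorem}[Gromov, Ollivier--Wise {\cite[Proposition 7.1 and \S 2.2]{OW}}]\label{OW}
There are a finite $\{a,b\}$-labelled graph $K$ of girth greater than $16$ and $\{a,b\}$-labelled cycles $C_1,C_2,\dots$ such that $G(K)$ has property (T) and $K\sqcup\bigsqcup_iC_i$ satisfies $C'(1/8)$.
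\end{theorem}

We fix this graph $K$ from now on.

\begin{lemma}\label{base}
For every finite alphabet $T\supset\{a,b\}$ there is a $C'(1/8)$ graph $\Theta_0$ of girth greater than $16$ which is the disjoint union of $K$ and, for each $s\in T\setminus\{a,b\}$, a cycle labelled $sw_s$, where $w_s$ is a word in $a^{\pm1},b^{\pm1}$.
\end{lemma}

\begin{proof}
The cycles $C_i$ have distinct labels, so almost all of them are longer than $16$. Choose a different such cycle for each $s$, and insert into it one edge labelled $s$. This is the only edge labelled $s$, so no piece contains $s^{\pm1}$. Hence no new pieces arise.
\end{proof}

Next, we fix the direct factor which will kill the $\ell^2$-Betti numbers:
\[
\Lambda=\Z^3\rtimes\ker\big(\mathrm{SL}_3(\Z)\to\mathrm{SL}_3(\Z/3\Z)\big).
\]
This group is torsion-free by Minkowski's lemma. It has finite index in $\Z^3\rtimes\mathrm{SL}_3(\Z)$, so it has property (T) \cite[\S\S 1.4, 1.7]{BHV}. It is also ICC. Indeed, an element with finitely many conjugates centralizes $k\Z^3$ for some $k\geq1$, so it lies in $\Z^3$. It is then fixed by a positive power of every elementary matrix, so it is zero.

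\begin{lemma}\label{properties}
If $\Theta$ satisfies $C'(1/8)$ and $\Gamma=G(\Theta)$ is a quotient of $G(K)$, then $\Gamma\times\Lambda$ is a torsion-free ICC group with property (T), and all its $\ell^2$-Betti numbers vanish.
\end{lemma}

\begin{proof}
Both factors are torsion-free and have property (T), hence so does the product. By Cheeger and Gromov \cite{CG} (see \cite[Theorem 7.2]{Lu}), all $\ell^2$-Betti numbers of a group with an infinite amenable normal subgroup vanish, and $\Z^3$ is such a subgroup.

Suppose that $g\in\Gamma\setminus\{e\}$ has finitely many conjugates, and represent it by a word. Let $t_1,t_2$ be words representing generators of $\Gamma$. Then $[g,t_1^k]=[g,t_2^k]=e$ for some $k\geq 1$. These relations already hold in $G(\Theta')$ for some finite subgraph $\Theta'$ over a finite subalphabet. The group $G(\Theta')$ is torsion-free hyperbolic, so its nontrivial elements have cyclic centralizers \cite[III.$\Gamma$.3.10]{BH}. In this group $t_i$ commutes with $g$, because either $t_i=e$ or both lie in the centralizer of $t_i^k\neq e$. Thus $t_1,t_2$ lie in the cyclic centralizer of $g$, and so $\Gamma$ is cyclic. Being torsion-free with property (T), it is trivial, a contradiction. Hence $\Gamma\times\Lambda$ is ICC.
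\end{proof}

\section{Random graphs avoiding a small class}

In this section we construct the graphs which will serve as relators. Fix an alphabet $S$ of size $q=2^{120}$, disjoint from $\{a,b\}$. The constants are not optimized.

\begin{definition}
A finite or infinite sequence $(\Theta_i,\ell_i)_{i\geq1}$ of finite connected reduced $S$-labelled graphs and integers $2\leq\ell_1<\ell_2<\cdots$ is \emph{admissible} if, for every $i$:
\begin{enumerate}
\item[(A1)] $\Theta_i$ has at most $2^{50\ell_i}$ vertices, density at least $16$, and girth greater than $8\ell_i$;
\item[(A2)] no path of length $\ell_i$ in $\Theta_i$ has the same label as another path in $\bigsqcup_{j\geq i}\Theta_j$.
\end{enumerate}
A labelled graph \emph{avoids} a class $\cC$ if none of its subgraphs of density at least $2$ is isomorphic to a member of $\cC$, once labels and orientations are forgotten.
\end{definition}

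\begin{theorem}\label{random}
Let $m\geq1$, let $(\Theta_i,\ell_i)_{1\leq i<m}$ be admissible, and let $\cC$ be a small class. For every large enough $\ell_m$ there is a graph $\Theta_m$ avoiding $\cC$ such that $(\Theta_i,\ell_i)_{1\leq i\leq m}$ is admissible.
\end{theorem}

\begin{proof}
Put $\ell=\ell_m$, $n=2^{50\ell}$ and $p=32/(qn)$, so that $np=2^{-115}$. Form a random labelled graph on $\{1,\dots,n\}$ as follows: independently for all vertices $v,w$ and all $s\in S$, include an edge from $v$ to $w$ labelled $s$ with probability $p$. The expected number of edges is $32n$.

A given labelled graph with $k$ vertices and $j$ edges has at most $n^kp^j$ copies in expectation. An unlabelled one can be oriented and labelled in at most $(2q)^j$ ways, so it has at most $n^k(64/n)^j$ copies in expectation. We list five kinds of \emph{bad} subgraphs and check that, for large $\ell$, the expected number of each kind is at most $n$.

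\smallskip
(a) \emph{Two edges with the same letter and with the same origin or the same terminus.} The expected number is at most $2qn\binom n2p^2\leq 2^{-110}n$.

\smallskip
(b) \emph{Cycles of length at most $8\ell$.} The expected number is at most $\sum_{j=1}^{8\ell}64^j\leq2^{48\ell+1}\leq n$.

\smallskip
(c) \emph{Embedded paths of length $\ell_i$ with the same label as a path in $\Theta_i$, for some $i<m$.} By the girth bound, a path of length $\ell_i$ in $\Theta_i$ is determined by its endpoints, so there are at most $2^{100\ell_i}$ such labels. The expected number is at most
\[
\sum_{i<m}2^{100\ell_i}\,n^{\ell_i+1}p^{\ell_i}=n\sum_{i<m}2^{-15\ell_i}\leq n.
\]

(d) \emph{Reduced forests which are the union of two distinct paths $P,Q$ of length $\ell$ with the same label.} The intersection $P\cap Q$ is empty or a segment, possibly a single vertex. The unlabelled configuration is determined by the positions of the ends of this segment along $P$ and along $Q$, so there are at most $(\ell+2)^4$ configurations. Fix one. It has $j\geq\ell$ edges and at most $j+2$ vertices.

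The $i$-th edges of $P$ and $Q$ are distinct for each $i$. Otherwise the paths, having the same label, would cross this edge in the same direction, and would coincide because the forest is reduced. Moreover, the letter and orientation of either of these two edges determine those of the other. So the $j$ edges fall into classes of size at least two, with at most $2q$ choices for each class. The expected number is therefore at most
\[
(\ell+2)^4\max_{j\geq\ell}\,(2q)^{j/2}n^{j+2}p^j\leq(\ell+2)^4\,n^2\,2^{-54\ell}=(\ell+2)^4\,2^{-4\ell}\,n\leq n.
\]

(e) \emph{Subgraphs of density at least $2$ which are isomorphic to a member of $\cC$.} If $\cC$ has at most $c^k$ members with $k$ vertices, the expected number is at most
\[
\sum_{k\geq1}c^kn^k(64/n)^{2k}=\sum_{k\geq1}(2^{12}c/n)^k,
\]
which tends to $0$ as $\ell\to\infty$.

\smallskip
Consequently, for some outcome the number of edges exceeds the number of bad subgraphs by at least $27n$. Delete an edge from each bad subgraph. What remains has no bad subgraph, and has a component $\Theta_m$ of density at least $16$. By (a) and (b), $\Theta_m$ is reduced and satisfies (A1). In particular, its paths of length at most $\ell$ are embedded, and the union of two of them is a forest. So (c) and (d) give (A2). By (e), $\Theta_m$ avoids $\cC$.
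\end{proof}

\begin{lemma}\label{union}
Let $(\Theta_i,\ell_i)_{i\geq1}$ be admissible, and let $\Theta_0$ be given by Lemma \ref{base} for a finite alphabet containing $\{a,b\}\sqcup S$. Then $\bigsqcup_{i\geq0}\Theta_i$ has girth greater than $16$ and satisfies $C'(1/8)$.
\end{lemma}

\begin{proof}
The girth bound holds since $\ell_i\geq2$. Pieces arising from two paths in $\Theta_0$ are handled by Lemma \ref{base}. A word read both in $\Theta_0$ and in some $\Theta_i$, $i\geq1$, has length at most $1$, because no two edges of $\Theta_0$ with letters in $S$ are adjacent. Finally, by (A2), a word labelling distinct paths in $\Theta_i$ and $\Theta_j$, where $1\leq i\leq j$, has length less than $\ell_i$, and both graphs have girth greater than $8\ell_i$.
\end{proof}

\section{Proof of Theorem \ref{A}}

In what follows, $\Gamma$ and $\Gamma'$ denote groups with distinguished generators $a,b$. We write $\Gamma\equiv_R\Gamma'$ if the same words in $a^{\pm1},b^{\pm1}$ of length at most $R$ are trivial in both. Fix a finite generating set of $\Lambda\times\Z$. Together with $a,b$, it defines a word length on $\Gamma\times\Lambda\times\Z$, whose ball of radius $r$ we denote by $B_r$. Let $\cC_r(\Gamma)$ be the class of finite connected graphs isomorphic to a subgraph of $\Cay(\Gamma\times\Lambda\times\Z,B_r)$. These classes increase with $r$.

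\begin{lemma}\label{classes}\mbox{}
\begin{enumerate}
\item For every $r\geq 1$ there is $c_r$, independent of $\Gamma$, such that $\cC_r(\Gamma)$ has at most $c_r^k$ members with $k$ vertices, up to isomorphism.
\item If $r,\rho\geq1$ and $\Gamma\equiv_{3r\rho}\Gamma'$, then $\cC_r(\Gamma)$ and $\cC_r(\Gamma')$ contain the same graphs of radius at most $\rho$.
\item Suppose that $\Gamma\times\Lambda$ and $\Gamma'\times\Lambda$ are measure equivalent, and let $S'\subset\Gamma$ be finite. Then there is $r$ such that every finite subgraph of $\Cay(\Gamma,S')$ of density at least $16$ has a subgraph of density at least $8$ belonging to $\cC_r(\Gamma')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The degree of the Cayley graph is bounded by some $d$ depending only on $r$. Translate a connected subgraph with $k$ vertices so that it contains $e$. Going around a spanning tree shows that its vertex set is the trace of a walk of length $2(k-1)$ from $e$. So there are at most $d^{2k}$ vertex sets, and each spans at most $dk$ edges. Take $c_r=d^22^d$.

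(2) The groups $\Gamma\times\Lambda\times\Z$ and $\Gamma'\times\Lambda\times\Z$ also have the same trivial words of length at most $3r\rho$. After a translation, an embedding of a graph of radius at most $\rho$ assigns to each vertex a word of length at most $r\rho$. Whether two such words represent equal or adjacent elements is decided by the trivial words of length at most $2r\rho+r\leq3r\rho$.

(3) Apply Proposition \ref{transfer}, choose $r$ with $F\subset B_r$, and pass to a densest component of the graph left after the deletion.
\end{proof}

Enumerate the finite binary strings by $\N$. For $x\in\{0,1\}^\N$, let $I_x\subset\N$ be the set of indices of the initial segments of $x$. Then $I_x$ is infinite and depends continuously on $x$, and $I_x\cap I_y$ is finite whenever $x\neq y$.

\begin{proof}[\bf Proof of Theorem \ref{A}]
Let $\Theta_0$ be given by Lemma \ref{base} for $T=\{a,b\}\sqcup S$. Whenever the graphs $\Theta_i$, $i\in I$, have been chosen, put
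\[
\Gamma_I=G\Big(\Theta_0\sqcup\bigsqcup_{i\in I}\Theta_i\Big).
\]
The relators $sw_s$ show that $\Gamma_I$ is generated by $a,b$, so it is a quotient of $G(K)$. By Theorem \ref{random} we can choose, recursively, an admissible sequence $(\Theta_m,\ell_m)_{m\geq1}$ such that $\ell_{m+1}\geq m2^{50\ell_m}$ and
\begin{equation}\label{avoid}
\Theta_m\ \text{ avoids }\bigcup_{J\subset\{1,\dots,m-1\}}\cC_m(\Gamma_J).
\end{equation}
Indeed, this class involves only $\Theta_0,\dots,\Theta_{m-1}$, and it is small by Lemma \ref{classes}(1). Define
\[
G_x=\Gamma_{I_x}\times\Lambda.
\]
By Lemmas \ref{union} and \ref{properties}, $G_x$ is torsion-free and ICC, has property (T), and has vanishing $\ell^2$-Betti numbers.

Suppose that $x\neq y$ and that $G_x$ and $G_y$ are measure equivalent. For every $m\in I_x$, the graph $\Theta_m$ embeds in $\Cay(\Gamma_{I_x},S)$ by Theorem \ref{SC}(2). So Lemma \ref{classes}(3) gives a single $r$ such that every $\Theta_m$, $m\in I_x$, has a subgraph $D_m\in\cC_r(\Gamma_{I_y})$ of density at least $8$.

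Choose $m\in I_x\setminus I_y$ with $m\geq r$, and put $J=I_y\cap\{1,\dots,m-1\}$ and $\rho=2^{50\ell_m}$. The relators of $\Gamma_{I_y}$ which are not relators of $\Gamma_J$ come from graphs $\Theta_i$ with $i>m$, so they are longer than $8\ell_{m+1}\geq8r\rho$. Hence $\Gamma_{I_y}\equiv_{3r\rho}\Gamma_J$ by \eqref{Dehn}. Since $D_m$ is connected and has at most $\rho$ vertices, Lemma \ref{classes}(2) gives $D_m\in\cC_r(\Gamma_J)\subset\cC_m(\Gamma_J)$. This contradicts \eqref{avoid}.
\end{proof}

\section{Measure equivalence and isomorphism of marked groups}\label{sec:Borel}

\subsection{Borel reducibility and marked groups}
A \emph{Borel reduction} between equivalence relations $\mathcal R$ and $\mathcal S$ on standard Borel spaces is a Borel map $\Phi$ such that $x\mathrel{\mathcal R}y\Leftrightarrow\Phi(x)\mathrel{\mathcal S}\Phi(y)$. A Borel equivalence relation with countable classes is called \emph{countable}, and it is \emph{universal} if all countable Borel equivalence relations admit Borel reductions to it. Let $L$ be the free group on $t_1,t_2$, with word length $|\cdot|$. The orbit equivalence relation of the shift $L\curvearrowright\{0,1\}^L$ is universal \cite[Proposition 1.8]{DJK}.

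A \emph{marked group} is a group with a distinguished finite generating tuple. The marked groups on a given number of generators form a compact metrizable space, in which two groups are close if they have the same trivial words up to a large length. Isomorphism of the underlying groups is a countable Borel equivalence relation on this space.

\subsection{An equivariant version of the construction}
Put $T_0=\{a,b\}\sqcup S$. Now let $\Theta_0$ be given by Lemma \ref{base} for the alphabet
\[
T=T_0\sqcup\big(\{a,b\}\times\{t_1^{\pm1},t_2^{\pm1}\}\big).
\]
For $h\in L$, define an injection $\iota_h:T\to T_0\times L$ by $\iota_h(s)=(s,h)$ for $s\in T_0$, and $\iota_h(c,t)=(c,ht)$ for the eight other letters. We call $h$ the \emph{level} of the letter $(s,h)$.

Let $(\Theta_i,\ell_i)_{i\geq1}$ be a finite or infinite admissible sequence. Given a family $\xi=(\xi_h)_{h\in L}$ of sets of its indices, we relabel by the maps $\iota_h$ to form a $(T_0\times L)$-labelled graph and its group:
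\[
\Delta_\xi=\bigsqcup_{h\in L}\iota_h\Big(\Theta_0\sqcup\bigsqcup_{i\in\xi_h}\Theta_i\Big),\qquad N_\xi=G(\Delta_\xi).
\]
We call the term indexed by $h$ the \emph{$h$-part}. In each of its components all edges have level $h$, with at most one exception, whose level is adjacent to $h$ in $L$.

The relators $\iota_h(sw_s)$ express all letters of level $h$, as well as $(a,ht)$ and $(b,ht)$ for $t\in\{t_1^{\pm1},t_2^{\pm1}\}$, in terms of $(a,h)$ and $(b,h)$. So $N_\xi$ is generated by $(a,e)$ and $(b,e)$, which we take as its distinguished generators, and it is a quotient of $G(K)$.

\begin{lemma}\label{local}\mbox{}
\begin{enumerate}
\item $\Delta_\xi$ satisfies $C'(1/8)$.
\item Suppose that $i\in\xi_h\Leftrightarrow i\in\xi'_h$ whenever $3^{|h|}\ell_i\leq R$. Then $N_\xi\equiv_RN_{\xi'}$.
\item Let $\cD_m$ be the union of the classes $\cC_m(N_\xi)$ over all $\xi$ with $\xi_h\subset\{1,\dots,m-1\}$ for every $h$. Then $\cD_m$ is small.
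\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each part satisfies $C'(1/8)$ by Lemma \ref{union}. Among three consecutive letters of a path in the $h$-part, at least two have level $h$. So a word read in two different parts has length at most $2$, while the girth exceeds $16$.

(2) Give each letter of level $h$ the weight $3^{|h|}$, and let $\|w\|$ be the total weight of a word $w$. Let $uv$ be a relator as in Theorem \ref{SC}(3), read in the $h$-part. All its letters have weight $3^{|h|}$, except for at most one of weight $3^{|h|\pm1}$. Since $|u|-|v|>|uv|/4>4$, we get
\[
\|u\|-\|v\|\geq3^{|h|}(|u|-|v|-2)>0.
\]
Thus replacing $u$ by $v^{-1}$ lowers the weight, and uses a relator of weight less than $2\|u\|$. By induction, a trivial word of weight at most $R$ follows from the relators of weight at most $2R$. These relators are the same for $\xi$ and $\xi'$, because every relator of $\iota_h(\Theta_i)$, $i\geq1$, has weight greater than $8\cdot3^{|h|}\ell_i$. As the distinguished generators have weight $1$, the assertion follows.

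(3) By (2) and Lemma \ref{classes}(2), the members of $\cC_m(N_\xi)$ with $k$ vertices depend only on the sets $\xi_h$ with $3^{|h|}\leq3mk$. The ball of radius $j$ in $L$ has $2\cdot3^j-1$ elements, so there are at most $6mk$ such $h$. Each $\xi_h$ has fewer than $2^m$ possible values. By Lemma \ref{classes}(1), $\cD_m$ has at most $(2^{6m^2}c_m)^k$ members with $k$ vertices.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

\begin{proof}[\bf Proof of Theorem \ref{B}]
The class $\cD_m$ involves only $\Theta_0,\dots,\Theta_{m-1}$. So Theorem \ref{random} and Lemma \ref{local}(3) give an infinite admissible sequence such that $\Theta_m$ avoids $\cD_m$ and $\ell_{m+1}\geq m\ell_m$ for all $m$.

Identify $X=\{0,1\}^L$ with $\{0,1\}^\N$ by enumerating $L$, so that $I_x$ is defined for $x\in X$. Put
\[
\xi(x)_h=I_{h^{-1}x},\qquad\Phi(x)=N_{\xi(x)}\times\Lambda,
\]
and mark $\Phi(x)$ by $(a,e)$, $(b,e)$ and a fixed generating tuple of $\Lambda$. Each $\Phi(x)$ is a quotient of the property (T) group $V=G(K)\times\Lambda$. By Lemmas \ref{local}(1) and \ref{properties}, it is torsion-free and ICC with vanishing $\ell^2$-Betti numbers. The map $\Phi$ is continuous by Lemma \ref{local}(2), so $Z=\Phi(X)$ is compact.

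For $g\in L$ we have $\xi(gx)_{gh}=\xi(x)_h$. Hence the substitution $(s,h)\mapsto(s,gh)$ carries $\Delta_{\xi(x)}$ to $\Delta_{\xi(gx)}$, and $\Phi(x)\cong\Phi(gx)$. It remains to show that $\Phi(x)$ and $\Phi(y)$ are not measure equivalent when $x\notin Ly$. Then $\Phi$ reduces the shift orbit equivalence relation both to measure equivalence and to isomorphism on $Z$, which proves the theorem.

Suppose that they are measure equivalent. Since $\xi(x)_e=I_x$, Theorem \ref{SC}(2) and Lemma \ref{classes}(3) give $r$ such that every $\Theta_m$, $m\in I_x$, has a subgraph $D_m\in\cC_r(N_{\xi(y)})$ of density at least $8$. As $I_x\cap I_{h^{-1}y}$ is finite for every $h$, we can choose $m\in I_x$ such that
\begin{equation}\label{choice}
m>150r\qquad\text{and}\qquad m\notin\xi(y)_h\ \text{ whenever }\ 3^{|h|}\leq150r.
\end{equation}

We first find a subgraph $D$ of $D_m$ with density at least $2$ and radius at most $50\ell_m$. Removing a vertex of degree less than $8$ keeps the density at least $8$, so $D_m$ has a subgraph of minimum degree at least $8$. Let $U_j$ be the ball of radius $j$ about a fixed vertex in this subgraph. There are at most $2^{50\ell_m}$ vertices, so $|U_{j+1}|\leq2|U_j|$ for some $j<50\ell_m$. The graph $D$ induced on $U_{j+1}$ has at least $4|U_j|\geq2|U_{j+1}|$ edges, as required. Being a connected subgraph of $D_m$, it belongs to $\cC_r(N_{\xi(y)})$.

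Put $R=150r\ell_m$ and $\xi'_h=\xi(y)_h\cap\{1,\dots,m-1\}$. Suppose that $3^{|h|}\ell_i\leq R$. Since $\ell_{m+1}\geq m\ell_m>R$, either $i<m$, or else $i=m$ and $3^{|h|}\leq150r$. In both cases $i\in\xi(y)_h\Leftrightarrow i\in\xi'_h$, using \eqref{choice} in the second. Lemma \ref{local}(2) gives $N_{\xi(y)}\equiv_RN_{\xi'}$, and then Lemma \ref{classes}(2) gives $D\in\cC_r(N_{\xi'})\subset\cD_m$. This is impossible, since $\Theta_m$ avoids $\cD_m$.
\end{proof}

\end{document}
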